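\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dq}{\mathcal{D}_q}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}

\begin{document}

\title[A short proof of a characterization theorem]
{A short proof of the characterization of continuous $q$-Jacobi and Al-Salam--Chihara polynomials by a structure relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This note gives a short proof of the theorem of Castillo, Mbouna and Petronilho that determines the orthogonal polynomial sequences $(P_n)_{n\geq0}$ with
$$
\pi(x)\Dq P_n(x)=(a_nx+b_n)P_n(x)+c_nP_{n-1}(x),
$$
$\Dq$ being the Askey--Wilson operator and $\deg\pi\leq2$. Both $\pi\Dq$ and its adjoint are described by Laurent polynomials, and the parameters of $P_n$ are read off from their greatest common divisor. The three possible degrees of $\pi$ are treated at once, and no equation for the recurrence coefficients has to be solved.
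\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a nonzero polynomial $\pi$ with $\deg\pi\leq2$. By an orthogonal polynomial sequence (OPS) we mean a sequence of monic polynomials $(P_n)_{n\geq0}$, $\deg P_n=n$, orthogonal with respect to a regular complex linear functional. Positivity is not assumed. A theorem of Al-Salam and Chihara \cite{AC} says that an OPS for which $\pi P_n'$ is always a linear combination of $xP_n$, $P_n$ and $P_{n-1}$ belongs to the Hermite, Laguerre, Jacobi or Bessel family. We are concerned with the same question for the Askey--Wilson operator
$$
\Dq f(x)=\frac{\breve f(q^{1/2}z)-\breve f(q^{-1/2}z)}{(q^{1/2}-q^{-1/2})(z-z^{-1})/2},
\qquad x=\frac{z+z^{-1}}{2},\quad \breve f(z)=f(x),
$$
where $0<q<1$. Ismail proposed the following answer in the first part of \cite[Conjecture 24.7.8]{I}.

\begin{conjecture}\label{conj}
An OPS satisfying
\begin{equation}\label{SR}
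\pi(x)\Dq P_n(x)=(a_nx+b_n)P_n(x)+c_nP_{n-1}(x),\quad n=0,1,2,\dots,
\end{equation}
for some complex numbers $a_n,b_n,c_n$ consists of continuous $q$-Jacobi or Al-Salam--Chihara polynomials, special and limiting cases included.
\end{conjecture}

The relation \eqref{SR} for the continuous $q$-Jacobi polynomials is \cite[Theorem 15.5.2]{I}. The conjecture was proved by Al-Salam \cite{A} for $\deg\pi=0$, and by Castillo, Mbouna and Petronilho \cite{CMP} for $\deg\pi=1,2$. (Its second part, on relations with more terms, is false \cite{CM1}.) The proof in \cite{CMP} is the only one we know for these two degrees. It derives a Pearson-type equation and a nonlinear system of five difference equations involving the recurrence coefficients. It then compares the solutions, case by case, with the general formulas of \cite{CMP0}.

To describe the families involved, recall the operator
\begin{equation}\label{AW}
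\begin{gathered}
\Lambda f=V(z)\big(\breve f(qz)-\breve f(z)\big)+V(1/z)\big(\breve f(z/q)-\breve f(z)\big),\\
V(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)(1-qz^2)}.
\end{gathered}
\end{equation}
It sends $x^n$ to $\lambda_nx^n$ plus terms of lower degree, where $\lambda_n=(q^{-n}-1)(1-abcdq^{n-1})$. Suppose that $\lambda_n\neq0$ for all $n\geq1$. Then the $\lambda_n$ are distinct, because
$$
\lambda_n-\lambda_m=(q^{-n}-q^{-m})(1-abcdq^{n+m-1}).
$$
Hence $\Lambda$ has exactly one monic eigenpolynomial of each degree $n$. This is the monic Askey--Wilson polynomial $p_n(x;a,b,c,d|q)$ (see \cite{AW} or \cite[Section 14.1]{KLS}). The description applies to complex parameters, and also with $q^{-1}$ in place of $q$. Put
\begin{equation}\label{W}
W_n(x;a,b|q)=p_n(x;a,q^{1/2}a,b,q^{1/2}b|q),\qquad a^2b^2q^m\neq1\quad(m=1,2,\dots).
\end{equation}
These polynomials have the following names \cite[Sections 14.10, 14.8 and 14.26]{KLS}.
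\begin{itemize}
\item If $ab\neq0$, write $a=q^{(2\alpha+1)/4}$ and $b=-q^{(2\beta+1)/4}$ with $\alpha,\beta\in\mathbb C$. Then $W_n$ is the monic continuous $q$-Jacobi polynomial $\widehat P_n^{(\alpha,\beta)}(x|q)$. For $(a,b)=(1,-1)$ we have $V=1$, so $W_n$ is proportional to $z^n+z^{-n}$ and is the monic Chebyshev polynomial of the first kind.
\item If $a\neq0=b$, then $W_n=Q_n(x;a,q^{1/2}a|q)$, where $Q_n(x;c,d|q)=p_n(x;c,d,0,0|q)$ is the monic Al-Salam--Chihara polynomial.
\item If $a=b=0$, then $W_n$ is the monic Rogers $q$-Hermite polynomial.
\end{itemize}

We shall prove the two main results of \cite{CMP}.

\begin{theorem}\label{T1}
An OPS satisfies \eqref{SR} for some $\pi$ of degree $1$ if and only if it is $(Q_n(x;c,d|q))_{n\geq0}$ or $(Q_n(x;c,d|q^{-1}))_{n\geq0}$, with $cd\neq0$ and $c/d=q^{\pm1/2}$.
\end{theorem}

\begin{theorem}\label{T2}
An OPS satisfies \eqref{SR} for some $\pi$ of degree $2$ if and only if it is a sequence of continuous $q$-Jacobi polynomials, the Chebyshev polynomials of the first kind being included as the case $\alpha=\beta=-1/2$.
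\end{theorem}

Complex parameters and the base $q^{-1}$ are admitted here just as in the proofs in \cite{CMP}. That paper also assumes $c_n\neq0$ for $n\geq1$. We do not assume this, and we show that it holds for every solution. Al-Salam's case $\deg\pi=0$ comes out of the same argument. Besides the three-term recurrence relation, we use nothing about orthogonal polynomials other than the description of the families just given.

\begin{remark}
Several ingredients have precedents. Lemma \ref{L3} is an operator version of the transposition of \eqref{SR} in \cite[Lemma 2.1]{CMP} and \cite[Theorem 3.1]{CM2}. Operators of the form \eqref{TF} were used by Kalnins and Miller \cite{KM} to factor $\Lambda$, and those with $\deg F\leq2$ are the S-Heun operators of \cite{GTVZ}. The quadratic relation behind \eqref{conic} is the conic of Magnus \cite{Mag}. The square root used in the converse appears in \cite{AK,AAR} for the $q$-Hermite and $q$-ultraspherical polynomials. In general it reflects the known expression of the continuous $q$-Jacobi polynomials as Askey--Wilson polynomials in base $q^{1/2}$ (see \cite[Section 5]{K}). Passing to a greatest common divisor is familiar from Maroni's treatment of Pearson equations \cite{Mar}. The step that we believe to be new is Lemma \ref{L4}, where this is done with $\pi\Dq$ and its own adjoint, in the variable $z$.
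\end{remark}

\section{Preliminary results}

From now on $q$ is any positive number other than $1$, and $t=q^{1/2}$. Let $(P_n)_{n\geq0}$ be an OPS with respect to ${\bf u}$. The bilinear form $\langle f,g\rangle={\bf u}(fg)$ on $\PP=\mathbb C[x]$ is symmetric and nondegenerate, and all adjoints refer to it. With $h_n=\langle P_n,P_n\rangle\neq0$ and $P_{-1}=0$, we have
\begin{equation}\label{TTRR}
xP_n=P_{n+1}+B_nP_n+C_nP_{n-1},\qquad C_n=h_n/h_{n-1}\neq0\quad(n\geq1).
\end{equation}

The ring $\RR=\mathbb C[z,z^{-1}]$ is a principal ideal domain whose units are the nonzero monomials. We identify $\PP$ with the subring of elements invariant under $z\mapsto1/z$. For $F\in\RR$, let $\deg F$ be the largest $|k|$ such that $z^k$ occurs in $F$. On $\PP$ this is the degree in $x$. Set
$$
x_\pm=\frac{t^{\pm1}z+t^{\mp1}z^{-1}}{2},\qquad \widetilde F(z)=F\Big(\frac1{tz}\Big).
$$
The map $F\mapsto\widetilde F$ is an involutive automorphism of $\RR$ that interchanges $x$ and $x_+$. To each $F\in\RR$ we attach the operator
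\begin{equation}\label{TF}
T_Ff=\frac{F(z)f(x_+)-F(1/z)f(x_-)}{x_+-x_-},\qquad f\in\PP.
\end{equation}
The numerator changes sign under $z\mapsto1/z$, and $x_+-x_-=(t-t^{-1})(z-z^{-1})/2$. Therefore $T_Ff\in\PP$ and
\begin{equation}\label{deg}
\deg T_Ff\leq\deg F+\deg f-1.
\end{equation}
The operator determines $F$, since $F=T_Fx-x_-T_F1$. Note that $T_\rho=\rho\Dq$ for $\rho\in\PP$. Note also that $\Dq$ lowers every positive degree by exactly one, so it maps $\PP$ onto $\PP$.

Let $\II$ be the set of those $F\in\RR$ for which $T_F$ has an adjoint of the same form, that is, for which there is a (necessarily unique) $F^*\in\RR$ with
$$
\langle T_Ff,g\rangle=\langle f,T_{F^*}g\rangle,\qquad f,g\in\PP.
$$
Clearly $\II$ is a vector space and $F\mapsto F^*$ is a linear involution of $\II$.

\begin{lemma}\label{L1}
The set $\II$ is an ideal of $\RR$, and $(FG)^*=F^*\widetilde G$ for $F\in\II$ and $G\in\RR$.
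\end{lemma}

\begin{proof}
Both $z$ and $z^{-1}$ are linear combinations of $x$ and $x_+$, so it is enough to consider $G=x^ix_+^j$. Let $X$ denote multiplication by $x$, a self-adjoint operator. Then $T_{FG}=X^iT_FX^j$ has the adjoint $X^jT_{F^*}X^i=T_{F^*\widetilde G}$.
\end{proof}

\begin{lemma}\label{L2}
Let $\rho\in\PP\cap\II$ be nonzero. Then $T_{\rho^*}g$ is nonconstant for every nonzero $g\in\PP$. In particular, $\deg\rho^*\geq2$.
\end{lemma}

\begin{proof}
We have $\langle f,T_{\rho^*}g\rangle=\langle\Dq f,\rho g\rangle$ for all $f\in\PP$. If $T_{\rho^*}g$ is a constant, the choice $f=1$ shows that it is zero. Then $\rho g$ is orthogonal to $\Dq\PP=\PP$, and so $g=0$. For the last claim, take $g=1$ and use \eqref{deg}.
\end{proof}

\begin{lemma}\label{L3}
A relation \eqref{SR} holds if and only if $\pi\in\II$ and $\deg\pi^*\leq2$. In that case,
\begin{equation}\label{eig}
T_{\pi^*}\Dq P_n=\mu_nP_n,\qquad \mu_n\neq0,\quad n=1,2,\dots,
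\end{equation}
and no polynomial $x-r$, $r\in\mathbb C$, divides $\pi^*$ in $\RR$.
\end{lemma}

\begin{proof}
By \eqref{TTRR}, a relation \eqref{SR} holds precisely when
\begin{equation}\label{tri}
\langle T_\pi P_n,P_m\rangle=0\qquad\text{for }|n-m|\geq2.
\end{equation}
If $\pi\in\II$ and $\deg\pi^*\leq2$, then $T_\pi$ and its adjoint both raise degrees by at most one, which gives \eqref{tri}.

Conversely, if \eqref{tri} holds, then $T_\pi$ has the adjoint $M$ defined by
$$
MP_m=\sum_{|n-m|\leq1}\frac{\langle T_\pi P_n,P_m\rangle}{h_n}\,P_n.
$$
Put $A=Mx-x_-M1\in\RR$. Then $\deg A\leq2$, and \eqref{TF} gives $T_A1=M1$ and $T_Ax=Mx$. Let $\tau=(t+t^{-1})/2$. Since $x_\pm$ are the roots of $y^2-2\tau xy+x^2+\tau^2-1$, every operator $T=T_F$ satisfies
\begin{equation}\label{conic}
TX^2-2\tau XTX+X^2T+(\tau^2-1)T=0.
\end{equation}
This identity is preserved on taking adjoints, so $M$ satisfies it too. It expresses $Tx^{n+2}$ in terms of $Tx^{n+1}$ and $Tx^n$. Hence $M=T_A$, that is, $\pi\in\II$ and $\pi^*=A$.

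The operator $H=T_{\pi^*}\Dq$ does not raise degrees, and it is self-adjoint because $\langle Hf,g\rangle=\langle\Dq f,\pi\Dq g\rangle$. Thus $\langle HP_n,P_m\rangle=\langle P_n,HP_m\rangle=0$ for $m<n$, and so $HP_n=\mu_nP_n$. Lemma \ref{L2} shows that $\mu_n\neq0$ for $n\geq1$. Finally, if $\pi^*=(x-r)G$ with $G\in\RR$, then $T_{\pi^*}=(x-r)T_G$, and \eqref{eig} yields $P_1(r)=P_2(r)=0$. By \eqref{TTRR} this forces $C_1=0$, a contradiction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{L4}
Suppose that \eqref{SR} holds. Then there are a polynomial $E\in\mathbb C[z]$ with $E(0)=1$ and $\deg E=\deg\pi$, an integer $k$, and nonzero constants $\kappa,\kappa'$ such that
$$
\pi=\kappa\,E(z)E(1/z),\qquad \pi^*=\kappa'z^kE(z)E(tz).
$$
\end{lemma}

\begin{proof}
Let $E$ be the greatest common divisor of $\pi$ and $\pi^*$ in $\RR$, normalized so that $E\in\mathbb C[z]$ and $E(0)=1$. Write $E=\pi G_1+\pi^*G_2$ with $G_1,G_2\in\RR$. By Lemma \ref{L1}, $E\in\II$ and
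$$
E^*=\pi^*\widetilde G_1+\pi\widetilde G_2=EU
$$
for some $U\in\RR$. Applying $*$ again gives $E=E^*\widetilde U=EU\widetilde U$. So $U$ is a unit, that is, a nonzero monomial.

As $E$ divides $\pi$, we may write $E=\prod_jE_j$, where $E_j$ divides the $j$th linear factor $x-r_j$ of $\pi$ and is normalized like $E$. If $r_j=(w+w^{-1})/2$, then
$$
x-r_j=\frac{(1-wz)(1-z/w)}{2z}.
$$
Since $E_j$ divides $\pi^*$ and $x-r_j$ does not (Lemma \ref{L3}), $E_j$ is one of $1$, $1-wz$, $1-z/w$. Accordingly, $E_j(z)E_j(1/z)$ is either $1$ or a nonzero constant multiple of $x-r_j$. It follows that $\rho=E(z)E(1/z)$ is an element of $\PP$ of degree $\deg E$, and that $\pi=\rho g$ with $g\in\PP$.

By Lemma \ref{L1} again, $\rho\in\II$ and
$$
\rho^*=U\,E(z)E(tz),\qquad \pi^*=\rho^*g(x_+).
$$
The highest and lowest exponents of $z$ in $g(x_+)$ are $\pm\deg g$. Hence, by Lemmas \ref{L3} and \ref{L2},
$$
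2\geq\deg\pi^*=\deg\rho^*+\deg g\geq2+\deg g.
$$
Thus $g$ is constant, and the lemma is proved.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Applying \eqref{TF} twice shows that $T_FT_Gf$ is a combination of $\breve f(qz)$, $\breve f(z)$ and $\breve f(z/q)$ with coefficients independent of $f$. The coefficient of $\breve f(qz)$ is
$$
\frac{4t}{(t-t^{-1})^2}\cdot\frac{z^2F(z)G(tz)}{(1-z^2)(1-qz^2)}.
$$
That of $\breve f(z/q)$ is obtained from it by $z\mapsto1/z$, and that of $\breve f(z)$ is found by taking $f=1$. Now let $E(z)=(1-az)(1-bz)$, and let $\Lambda_{a,b}$ be the operator \eqref{AW} with parameters $a,ta,b,tb$. The numerator of its coefficient $V$ is $E(z)E(tz)$. Consequently, whenever $F(z)G(tz)$ is a nonzero constant multiple of $z^{-2}E(z)E(tz)$, there is a constant $\nu\neq0$ such that
\begin{equation}\label{prod}
T_FT_Gf=\nu\,\Lambda_{a,b}f+(T_FT_G1)f,\qquad f\in\PP.
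\end{equation}

\begin{proof}[Proof of necessity]
Assume \eqref{SR}. By Lemmas \ref{L2} and \ref{L3}, $\deg\pi^*=2$, so $z^{-2}$ or $z^2$ occurs in $\pi^*$. Replacing $q$ by $q^{-1}$ leaves $\Dq$ unchanged and interchanges $x_+$ and $x_-$. By \eqref{TF}, it therefore replaces $\pi^*(z)$ by $\pi^*(1/z)$. After making this replacement if necessary, we may suppose that $z^{-2}$ occurs in $\pi^*$, so that $k=-2$ in Lemma \ref{L4}. No replacement is needed when $\deg\pi=2$, because then both $z^k$ and $z^{k+4}$ occur in $\pi^*$.

Write the polynomial of Lemma \ref{L4} as $E(z)=(1-az)(1-bz)$. Exactly $\deg\pi$ of the numbers $a,b$ are nonzero. Taking $F=\pi^*$ and $G=1$ in \eqref{prod}, we get $T_{\pi^*}\Dq=\nu\Lambda_{a,b}$. By \eqref{eig}, $P_n$ is an eigenpolynomial of $\Lambda_{a,b}$, and its eigenvalue $(q^{-n}-1)(1-a^2b^2q^n)$ is nonzero for $n\geq1$. Hence the condition in \eqref{W} holds, and
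$$
P_n(x)=W_n(x;a,b|q),\qquad n=0,1,2,\dots.
$$
For $\deg\pi=2$ these are continuous $q$-Jacobi polynomials. For $\deg\pi=1$ they are the Al-Salam--Chihara polynomials of Theorem \ref{T1}, and for $\deg\pi=0$ they are the $q$-Hermite polynomials, in the original base or its inverse.
\end{proof}

\begin{proof}[Proof of sufficiency]
Suppose that $P_n=W_n(x;a,b|q)$ is an OPS. As $q>1$ is allowed, this covers all the sequences in both theorems. Put $F(z)=z^{-1}(1-az)(1-bz)$. By \eqref{deg}, $T_F^21$ is a constant, so \eqref{prod} shows that $T_F^2-\nu\Lambda_{a,b}$ is a scalar operator. Thus $T_F$ commutes with $\Lambda_{a,b}$. The eigenvalues of $\Lambda_{a,b}$ being distinct, $T_F$ is diagonal in the orthogonal basis $(P_n)_{n\geq0}$, and hence self-adjoint. In other words, $F\in\II$ and $F^*=F$. By Lemma \ref{L1},
$$
\pi:=F(z)F(1/z)=(1-2ax+a^2)(1-2bx+b^2)
$$
belongs to $\II$, and $\pi^*=F(z)F(tz)$ has degree $2$. Lemma \ref{L3} now gives \eqref{SR}, and $\deg\pi$ is the number of nonzero parameters among $a,b$, as required.

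It remains to justify the claim that $c_n\neq0$ for $n\geq1$. Let $\ell_n$ be the coefficient of $x^n$ in $T_{\pi^*}P_{n-1}$. Pairing \eqref{SR} with $P_{n-1}$ gives $\ell_nh_n=a_nh_n+c_nh_{n-1}$, that is, $c_n=(\ell_n-a_n)C_n$. For $G=\sum_{|j|\leq2}g_jz^j$, letting $z\to\infty$ in \eqref{TF} shows that the coefficient of $x^{m+1}$ in $T_GP_m$ is
$$
\frac{4(g_2t^m-g_{-2}t^{-m})}{t-t^{-1}}.
$$
The pair $(g_2,g_{-2})$ is $(ta^2b^2,t^{-1})$ for $\pi^*$ and $(ab,ab)$ for $\pi$. Therefore
\begin{equation}\label{cn}
c_n=\frac{4\big(a^2b^2t^n-t^{-n}-ab(t^n-t^{-n})\big)}{t-t^{-1}}\,C_n
=\frac{4t^{1-n}}{1-q}(1-ab)(1+abq^n)\,C_n.
\end{equation}
Here $1+abq^n\neq0$ by \eqref{W} with $m=2n$. If $ab=1$, then $F=2x-a-b$ divides $\pi^*$, contrary to Lemma \ref{L3}. Hence $c_n\neq0$, and the proof is complete.
\end{proof}

\begin{remark}
The choice $b=-a\neq0$ shows that every OPS of continuous $q$-ultraspherical polynomials satisfies \eqref{SR} with $\deg\pi=2$. For instance, $a=-b=q^{1/2}$ gives the Chebyshev polynomials of the second kind, with $\pi$ proportional to $x^2-\tau^2$. Among the symmetric sequences, Case 1 of the proof in the arXiv version of \cite{CMP} retains only the Chebyshev polynomials of the first kind. The statement of the theorem is not affected, since the others are continuous $q$-Jacobi polynomials with $\alpha=\beta$.
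\end{remark}

\end{document}
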